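\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\res}{\chi_{\mathrm{res}}}
\newcommand{\psum}{\sideset{}{'}\sum_{p\le b/2}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\vol}{vol}
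\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[A Cheeger--M\"uller theorem for $\phi$-metrics]
{A Cheeger--M\"uller theorem for manifolds with fibred boundary metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ray--Singer torsion of complete odd-dimensional manifolds with fibred
boundary metrics, or $\phi$-metrics, and flat unitary coefficients. We construct the
renormalized torsion without any Witt condition, spectral gap or assumption on
resonances, and prove that it equals a Reidemeister torsion up to terms determined by
the geometry at infinity. The formula is new already for asymptotically conic manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $\overline M$ be a compact oriented manifold of odd dimension $m$, whose boundary
$Y$ carries a fibration $\phi:Y\to B$ with closed fibre $F$ over a closed base of
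dimension $b$. Let $x$ be a boundary defining function and $r=1/x$. A $\phi$-metric on
the interior $M$ has the form
\begin{equation}\label{metric}
g=dr^2+r^2\phi^*g_B+g_F+h,\qquad |h|=O(x),
\end{equation}
near infinity. Fix a flat unitary bundle $E$ over $\overline M$. Talebi and Vertman
\cite{TV} constructed the heat kernel of such metrics for finite times, with the
Ray--Singer torsion \cite{RS} as a principal goal. On closed manifolds this torsion is
combinatorial, by the theorem of Cheeger \cite{Ch1} and M\"uller \cite{Mu}. We prove the
corresponding theorem for $\phi$-metrics, and begin by reviewing what is known.

\subsection{Torsion of scattering and fibred boundary metrics}
If $F$ is a point, $g$ is a scattering, or asymptotically conic, metric. Guillarmou and
Sher \cite{GS} defined its renormalized torsion when $h=O(x^3)$ and the middle degree
Laplacian of $Y$ has no spectrum in $[0,3/4]$. They also obtained a formula for the
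torsion under conic degeneration, which involves undetermined small eigenvalues. The
relation to a combinatorial torsion is recorded as an open question in \cite{Ve2}.

For general fibres the low energy resolvent was constructed in \cite{GTV,KR}, and the
torsion by Talebi \cite{Ta} and by Lye and Vertman \cite{LV}. The latter assume
$h=O(x^3)$, $b\ge2$, spectral conditions on the base, and that the horizontal
Gauss--Bonnet operator commutes with the projection onto fibre-harmonic forms. They
prove invariance of the torsion norm under perturbations of order $x^{b+1+\alpha}$,
$\alpha>0$, and, under further hypotheses, gluing and degeneration formulae.

\subsection{Torsion of cylinders, cusps, cones and fibrations}
Cheeger--M\"uller theorems were proved by Hassell \cite{Ha} for cylindrical ends and by
Albin, Rochon and Sher \cite{ARS1,ARS2} for classes of cusps and fibred cusps. The torsion
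of a finite cone was computed in \cite{Ve1,MV,HS}, see also Ludwig \cite{Lud}. Shifted
determinants of the link, closely related to the invariant $\Xi(0)$ below, appear there.
For closed fibred manifolds, the torsion of the fibres enters the adiabatic limit
integrated against the Euler form of the base \cite{DM,Ma}.

\subsection{Main result and structure of the paper}
Let $N$ be the form degree, $\hN=N-m/2$, and let $\theta_M(t)$ be the renormalized
supertrace of $\hN e^{-t\Delta}$. We write $\fint$ for the finite part of an integral at
$t=0$ and $\gamma$ for Euler's constant. Let $H_{(2)}$ be the reduced $L^2$-cohomology of
$M$ and $\cH$ the bundle $H^*(F,E)$ over $B$. The remaining notation is introduced in
\S\ref{prelim}.

\begin{Th}\label{main}
Let $g$ be any $\phi$-metric on $M$ and $E$ any flat unitary bundle.
\begin{enumerate}
\item There are real numbers $\log T(M)$ and $c_M$ such that, as $\tau\to\infty$,
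\begin{equation}\label{defT}
\frac12\fint_0^\tau\theta_M(t)\frac{dt}t=\log T(M)+c_M(\log\tau+\gamma)
+\res\log\log\sqrt\tau+o(1).
\end{equation}
The integer $\res$ is a topological invariant, and vanishes if $b$ is even.
\item The Ray--Singer norm $\|\cdot\|^{RS}=T(M)^{-1}|\cdot|_{L^2}$ and the intersection
Reidemeister norm $\|\cdot\|^{IR}$ on $\det H_{(2)}$ satisfy
\begin{equation}\label{formula}
\log\frac{\|\cdot\|^{RS}}{\|\cdot\|^{IR}}=\int_B\log T(F)\,\Pi_B-\frac{\Xi(0)}2
+\frac12\psum\chi_p\log\frac{2^{1-b+2p}\,\pi}{\Gamma(\frac{b+1}2-p)^2}+\fm .
\end{equation}
Here $T(F)$ is the torsion of the fibres, $\Pi_B$ is Chern's boundary density of the
cone over $B$, $\Xi(0)$ is the spectral invariant \eqref{Xi} of $(B,\cH)$, and $\chi_p$
is the Euler characteristic of $H^p(B,\cH)$. The prime halves the term $p=b/2$.
\item The number $\fm$ is the integral over $B$ of a polynomial in the curvature of $g_B$
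and in the leading horizontal part $h_1$ of $h$, with coefficients determined by the
Riemannian fibre and $E|_F$. It vanishes if $h_1$ is constant along the fibres, in
particular if $h=O(x^2)$ or if $F$ is a point.
\end{enumerate}
\end{Th}

The double logarithm does occur, see Example \ref{examples}, and then the torsion zeta
function is not meromorphic at zero. A similar divergence is known for planar exterior
domains \cite{HZ}. Two immediate consequences are the following.

\begin{Cor}
The norm $\|\cdot\|^{RS}$ depends on $g$ only through $g_B$, the metrics of the fibres and
$h_1$. In particular it is invariant under smooth perturbations of order $x^2$. If $B$ is
connected, $H^*(F,E)=0$ and $h_1$ is constant along the fibres, then $H_{(2)}=H^*(M,E)$
and $\|\cdot\|^{RS}$ is the Reidemeister norm of $\overline M$, multiplied by the
Reidemeister torsion of $F$ raised to the power $\int_B\Pi_B$.
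\end{Cor}

We do not construct the low energy resolvent, which is where the earlier hypotheses are
needed. Instead we compare $M$ with large compact truncations and describe all their
small eigenvalues by one fixed finite-dimensional complex. The strategy is laid out in
\S\ref{outline} and carried out in three steps, in \S\ref{step1}, \S\ref{step2} and
\S\ref{step3}.

\subsection{Outlook}
In even dimensions $\theta_M\equiv0$ by Hodge duality, so odd dimensions are the only
case of interest for unitary $E$. We do not treat non-unitary coefficients. When $h_1$
varies along the fibres, we define $\fm$ by the integral \eqref{defm} but do not evaluate
it in closed form.

\section{Preliminaries on $\phi$-metrics and torsion norms}\label{prelim}

All forms take values in $E$. We put $n=b+1$ and $\ell=\lceil b/2\rceil$. For a graded
space $W$ we set $\det W=\bigotimes_k(\det W^k)^{(-1)^k}$ and write $\chi(W)$ for its Euler
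characteristic.

\subsection{$\phi$-metrics and fibre-harmonic forms}
As in \cite{TV}, the map $\phi$ in \eqref{metric} is a Riemannian submersion for
$g_Y=\phi^*g_B+g_F$. The metric is smooth up to the boundary, in the sense that $x^{-1}h$
is a smooth quadratic form on the bundle spanned by $x^2\partial_x$, $x\partial_y$ and
$\partial_z$, where $y$ and $z$ are base and fibre coordinates. Over $Y$, the span of
$x^2\partial_x$ and $x\partial_y$ is pulled back from $B$, and $h_1$ denotes the
restriction of $x^{-1}h$ to it. To ease notation we take the end to be $\{r\ge1\}$.

By \cite[Corollary 7.2]{TV}, the heat kernel $H$ on the diagonal, multiplied by
$t^{m/2}$, is smooth on $[0,\infty)_{\sqrt t}\times\overline M$. So we may define
\[
\theta_M(t)=\operatorname*{FP}_{L\to\infty}\int_{r\le L}\str(\hN H(t,\cdot,\cdot))\,d\!\vol_g .
\]
Replacing $\hN$ by $N$ has no effect, since $\str H=0$ in odd dimensions. The torsion zeta
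function is $\Gamma(s)^{-1}\int_0^\infty t^{s-1}\theta_M\,dt$, with the integrals over
$(0,1)$ and $(1,\infty)$ continued separately. If $\res=0$, an integration by parts in
\eqref{defT} shows that it equals $-2c_M+2s\log T(M)+o(s)$ as $s\uparrow0$. Hence $T(M)$ is
the usual renormalized torsion whenever the latter is defined.

Forms on $Y$ have a base degree $p$ and a fibre degree $q$. The differential splits as
$d_F+d_H+d_C$, of bidegrees $(0,1)$, $(1,0)$ and $(2,-1)$, where $d_C$ is a bundle map. Let
$P$ be the fibrewise orthogonal projection onto harmonic forms. Its range is
$\Omega(B,\cH)$, and $\nabla=Pd_HP$ is the natural flat connection of $\cH$ \cite{BL}. The
$L^2$-metric of $\cH$ need not be parallel. Let $\Delta_B=\nabla\nabla^*+\nabla^*\nabla$ and
\[
V=\ker\Delta_B=\bigoplus_pV^p,\qquad V^p\cong H^p(B,\cH),\qquad \chi_p=\chi(V^p).
\]
These spaces carry the $L^2$-metric of $g_Y$ and are graded by the total degree $p+q$. The
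Hodge star $*_Y$ maps $V^p$ onto $V^{b-p}$. As $\dim Y$ is even, $\chi_p=\chi_{b-p}$.

\subsection{Torsion of compact manifolds}
For a compact manifold $X$ with absolute boundary conditions, put
$\log T(X)=\frac12\sum_k(-1)^kk\,\zeta_k'(0)$ and $\|\cdot\|^{RS}=T(X)^{-1}|\cdot|_{L^2}$ on
$\det H^*(X)$. Let $\|\cdot\|^R$ be the Reidemeister norm. If the metric is a product near
the boundary, then by L\"uck \cite{Lu} and Vishik \cite{Vi}
\begin{equation}\label{CM}
\|\cdot\|^{RS}=2^{-\chi(\partial X,E)/4}\,\|\cdot\|^R .
\end{equation}
For a family of metrics on a closed manifold, define the bundle map $Q_u$ by
$\partial_u\langle\cdot,\cdot\rangle_{L^2}=\langle Q_u\cdot,\cdot\rangle_{L^2}$. The variation
formula of \cite{RS} reads
\begin{equation}\label{var}
\partial_u\Str(\hN e^{-t\Delta})=t\partial_t\Str(Q_ue^{-t\Delta}).
\end{equation}
In odd dimensions, short time expansions have no constant term. We use this fact
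throughout. For a family with two parameters it shows, together with \eqref{var}, that
\begin{equation}\label{sym}
\partial_v\Str(Q_ue^{-t\Delta})=\partial_u\Str(Q_ve^{-t\Delta}).
\end{equation}

\subsection{The intersection Reidemeister norm}
Let $\cF^p$ be the complex of forms $\omega$ on $M$ which for large $r$ are pulled back from
a form $\omega_Y$ on $Y$ of base degree at least $p$. Put
\[
I_p=\operatorname{im}\bigl(H^*(\cF^p)\to H^*(\cF^{p-1})\bigr),\qquad I_0=H^*(M).
\]
In each degree this is an intersection cohomology group of the space obtained by
collapsing the fibres of $\phi$, cf.\ \cite{HHM}. A closed form in $\cF^p$ has a leading
term in $V^p$, the second page of the Leray spectral sequence. Let $Z^p\subset V^p$ be the
space of these leading terms. The derived exact couple of the filtration gives exact
sequences
\begin{equation}\label{exact}
0\to V^{p-1}/Z^{p-1}\xrightarrow{\ d\ }I_{p+1}\to I_p\to Z^p\to0,
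\end{equation}
in which $d$ has degree one. Thus
$\det I_p\cong\det I_{p+1}\otimes\det Z^p\otimes\det(V^{p-1}/Z^{p-1})$. By the Hodge theorem of
\cite{HHM}, which we reprove in this form in Proposition \ref{hodge},
\begin{equation}\label{H2}
H_{(2)}=I_{\ell+1}\quad(b\text{ even}),\qquad H_{(2)}=\ker(I_\ell\to Z^\ell)\quad(b\text{ odd}).
\end{equation}

\begin{Def}
The norm $\|\cdot\|^{IR}$ on $\det H_{(2)}$ is the one induced, through \eqref{exact} and
\eqref{H2}, by the Reidemeister norm on $\det I_0$ and the metrics of the subquotients of
$V$. We set $\res=\chi(Z^\ell)$ for odd $b$ and $\res=0$ for even $b$.
\end{Def}

The only metric datum in this definition is the inner product on $H^*(B,\cH)$.

\subsection{The terms at infinity}
The curvature forms of $g_S=d\rho^2+w(\rho)^2g_B$ are $-w''d\rho\wedge\vartheta^i$ and
$\Omega^B_{ij}-w'^2\vartheta^i\wedge\vartheta^j$, for an orthonormal coframe $\vartheta^i$ of
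$B$. So its Euler density is
\begin{equation}\label{Pf}
\Pf(g_S)=-w''\,\mathcal E(w')\,d\rho,
\end{equation}
where $\mathcal E$ is a polynomial whose coefficients are densities on $B$. We put
$\Pi_B=\int_0^1\mathcal E(a)\,da$. It vanishes for even $b$, and equals $d\!\vol_B/2\pi$ for $b=1$.

Let $\alpha_p=\frac{b-1}2-p$. For large $\operatorname{Re}s$ define
\begin{equation}\label{Xi}
\Xi(s)=\sum_{p,q}(-1)^{p+q}\sum_\mu\arsinh\Bigl(\frac{\alpha_p}\mu\Bigr)\mu^{-s},
\end{equation}
where $\mu>0$ and $\mu^2$ runs, with multiplicity, over the eigenvalues of $\Delta_B$ on
coexact $p$-forms with values in $\cH^q$. We show in \S\ref{hemi} that the meromorphic
continuation of $\Xi$ is regular at $s=0$.

\begin{Ex}\label{examples}
Let $E$ be the trivial line bundle. For $\R^3$ we have $T(M)=1$, and the left side of
\eqref{formula} is $\frac12\log4\pi$. Here $\Xi(0)$ is the regularized sum of
$(2j+1)\log\frac{j+1}j$ over $j\ge1$, which is $-\log2\pi$ by Stirling's formula. The right
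side is therefore $\frac12\log2\pi+\frac12\log2$, as it should be. For the product of $\R^2$
with a circle of length $L$, both sides equal $\log L$. For a solid torus whose boundary is
fibred by meridians, $Z^1$ is spanned by the length form of $B$, and $\res=-1$.
\end{Ex}

\section{Outline of the proof}\label{outline}

Fix a cutoff $\beta(r)$, supported in $r>1$ and equal to one for $r\ge2$, and a cutoff
$\varphi(\rho)$, supported in $\rho<1$ and equal to one for $\rho\le1/2$. Let $w_0$ be smooth
and positive on $(0,\pi/2]$, equal to $\rho$ for $\rho\le1$ and constant near $\pi/2$. Put
$w_1=\sin$ and $w_u=w_0^{1-u}w_1^u$. For large $R$ let $\rho=r/R$ and
$M_R=\{\rho\le\pi/2\}\subset M$, with the metric on the end changed to
\[
g_R=dr^2+r^2\bigl(w(\rho)/\rho\bigr)^{2\beta(r)}\phi^*g_B+g_F+\varphi(\rho)h .
\]
Here either $w=w_0$, in which case $g_R=g$ on $\{r\le R/2\}$, or else $h=0$ and $w=w_u$.

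Let $\Delta_R$ be the Laplacian of $M_R$ with absolute boundary conditions, and
$\theta_R(t)=\Str(\hN e^{-t\Delta_R})$. The double $X_R$ of $M_R$ is smooth. The Hodge star
exchanges absolute and relative conditions, reverses parity, and anticommutes with $\hN$
and $Q_u$. Hence the heat supertraces of $\hN$ and $Q_u$ on $M_R$ are half of those on
$X_R$, and we always compute them with the heat kernel of $X_R$. By \eqref{var}, the
Ray--Singer norm of $M_R$ does not depend on $u$, so \eqref{CM} holds for every $w_u$.

We compare $\theta_M$ with $\theta_R$ up to the time $\tau=\eta R^2$, and let first
$R\to\infty$ and then $\eta\to0$. \medskip

\noindent\underline{\emph{Step 1:}} We retract the de Rham complex onto a
finite-dimensional complex $\cK$, by a homotopy of size $O(r)$. \medskip

\noindent\underline{\emph{Step 2:}} We expand the local heat supertrace at radius $r$,
uniformly for $t\le r^2$, and identify the terms that matter. \medskip

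\noindent\underline{\emph{Step 3:}} We determine the limit spectrum of $R^2\Delta_R$ and,
using $\cK$, the contribution of the small eigenvalues. The theorem then follows from
\eqref{CM} and a computation for $w=\sin$.

\section{Step 1: Construction of a finite-dimensional model}\label{step1}

\begin{Lem}\label{contraction}
There are a differential $\partial$ on $V$, chain maps $\iota:V\to\Omega(Y)$ and
$\varpi:\Omega(Y)\to V$, and an operator $K$ on $\Omega(Y)$, all bounded in $L^2$, with
\begin{equation}\label{homotopy}
\varpi\iota=1,\qquad 1-\iota\varpi=dK+Kd,\qquad K\iota=0.
\end{equation}
The maps $\iota$ and $\varpi$ differ from the inclusion and from the orthogonal projection
$P_V$ by operators that raise the base degree. Moreover $\partial$ raises the base degree by
at least two, and $K$ lowers it by at most one.
\end{Lem}

\begin{proof}
We apply the homological perturbation lemma \cite{Gu} twice. Let
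$k=d_F^*\Delta_F^{-1}(1-P)$, so that $1-P=d_Fk+kd_F$ and $k^2=kP=Pk=0$. The perturbation
$\delta=d_H+d_C$ raises the base degree. The lemma states that
\[
\iota_1=(1+k\delta)^{-1}P,\qquad\varpi_1=P(1+\delta k)^{-1},\qquad K_1=(1+k\delta)^{-1}k
\]
satisfy \eqref{homotopy}, with $\iota_1,\varpi_1$ chain maps for the differential
$P\delta\iota_1$ on $\Omega(B,\cH)$. The inverses are finite sums. Since $k^2=kP=Pk=0$, we
may replace $k\delta$ and $\delta k$ in these formulae by $k\delta+\delta k$. This is a smooth
family of fibrewise pseudodifferential operators of order $-1$, so the three maps are
bounded. Also $P\delta\iota_1=\nabla+a$, where $a$ raises the base degree by at least two.
As $P\delta k$ is $C^\infty(B)$-linear, $a$ is a bundle map.

Now use the same formulae with $P_V$, $k_B=\nabla^*\Delta_B^{-1}(1-P_V)$ and $a$ in place of
$P$, $k$ and $\delta$. The operator $k_Ba$ is bounded and raises the base degree, so we
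obtain bounded maps $\iota_2,\varpi_2,K_2$ and $\partial=P_Va\iota_2$. Put
$\iota=\iota_1\iota_2$, $\varpi=\varpi_2\varpi_1$ and $K=K_1+\iota_1K_2\varpi_1$.
\end{proof}

We let these operators act slice by slice on the end, with $K$ and $\partial$ anticommuting
with $dr$. Then \eqref{homotopy} persists. A form on $Y$ of base degree $p$ has norm
comparable to $r^{b/2-p}$ on the slice of radius $r$. Hence on that slice, for $g$ and for
$g_R$,
\begin{equation}\label{sizes}
\iota=1+O(r^{-1}),\qquad\varpi=P_V+O(r^{-1}),\qquad\partial=O(r^{-2}),\qquad K=O(r).
\end{equation}

Choose a space $\cK_c$ of closed compactly supported forms representing $H^*_c(M)$. Choose
a basis of $\iota V$ consisting of pairs $a,da$ and of closed forms $a'$ representing
$H^*(Y)$. Extend these to $M$ as $\beta a$, $d(\beta a)$ and $\beta a'-\omega'$, where $\omega'$
has compact support and $d(\beta a'-\omega')\in\cK_c$. Together with $\cK_c$, the extensions
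span a complex $\cK$ with
\[
0\to\cK_c\to\cK\to\iota V\to0 .
\]
Put $\cK^p=\cK\cap\cF^p$. Then $d\cK^p\subset\cK^{p+2}$.

\begin{Lem}\label{model}
We have $I_p=(\cK^p\cap\ker d)/d\cK^{p-1}$. A closed $\omega\in\cF^p$ with
$\omega_Y\in\iota V$ differs from a closed element of $\cK^p$ by the differential of a
compactly supported form.
\end{Lem}

\begin{proof}
For the second claim, choose $e\in\cK^p$ with $e_Y=\omega_Y$. Then $de=d(e-\omega)$ lies in
$\cK_c$ and is trivial in $H^*_c(M)$, so it vanishes. Now correct $e$ by the element of
$\cK_c$ representing $\omega-e$. For an arbitrary closed $\omega\in\cF^p$, apply this to
$\omega-d(\beta K\omega_Y)$. This gives surjectivity in the first claim. If $e\in\cK$ and
$e=d\omega$ with $\omega\in\cF^{p-1}$, then $\omega-d(\beta K\omega_Y)$ has boundary value
$\iota\varpi\omega_Y$, because $K\iota=0$. Lift this value to $e'\in\cK^{p-1}$. As before,
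$e-de'=0$.
\end{proof}

By the normal form for filtered complexes \cite{Ba}, $\cK$ has a homogeneous basis with the
following properties. Each basis element $e$ has a \emph{level} in $\{0,\dots,b,\infty\}$,
and those of level at least $p$ span $\cK^p$. The differential maps the non-closed basis
elements injectively to basis elements. We fix such a basis. The leading terms $\bar e$ of
the elements of level $p$ form a basis of $V^p$, and those of the closed ones form a basis
of $Z^p$. All maps in \eqref{exact} send basis elements to basis elements or to zero.

\begin{Lem}\label{duality}
The star $*_Y$ maps $Z^p$ onto the orthogonal complement of $Z^{b-p}$ in $V^{b-p}$.
\end{Lem}

\begin{proof}
Give $\iota V$ the pairing $\int_Y\langle a\wedge a'\rangle$. The subspaces $\iota V^{\ge p}$ and
$\iota V^{>b-p}$ annihilate each other, and the induced pairing of $V^p$ with $V^{b-p}$ is
perfect. So the pairing is perfect, and each of these subspaces is the full annihilator of
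the other. Let $\mathcal Z\subset\iota V$ consist of the boundary values of closed elements of
$\cK$. These are the closed forms whose classes lie in the image of $H^*(M)\to H^*(Y)$. By
Poincar\'e--Lefschetz duality, $\mathcal Z$ is its own annihilator. Its associated graded
space is $\bigoplus Z^p$, which is therefore its own annihilator as well.
\end{proof}

\begin{Prop}\label{hodge}
Inclusion induces $(\cK^{\ell+1}\cap\ker d)/d\cK^{b-\ell}\cong H_{(2)}$. Hence \eqref{H2} holds.
\end{Prop}

\begin{proof}
We have $\cK^{\ell+1}=\cK\cap L^2$ and $\cK^{b-\ell}\subset r\log r\,L^2$, the weight referring
to large $r$. An $L^2$-form with a primitive in $r\log r\,L^2$ vanishes in $H_{(2)}$, as one sees
by cutting off the primitive with $\varphi(\log\log r-j)$, $j\to\infty$. So the map is defined.

Let $\omega$ be an $L^2$ harmonic form. After subtracting $d(\beta K\omega)$, which does not
change its class by \eqref{sizes}, it equals $\iota(a_0+dr\wedge a_1)$ for large $r$. By
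Hardy's inequality $a_1=\partial_rc$ with $c\in r\log r\,L^2$, and then $\partial c\in L^2$.
Subtracting $d(\beta\iota c)$ leaves a closed form that is tangential, hence constant, for large
$r$. Lemma \ref{model} now gives surjectivity.

Suppose that a closed $e\in\cK^{\ell+1}$ vanishes in $H_{(2)}$. Then
$\int_M\langle e\wedge e'\rangle=0$ for all closed $e'\in\cK^{\ell+1}$. Taking $e'\in\cK_c$ shows that
$e$ is exact, so $e=de''$ with $e''\in\cK$. By Stokes' theorem $e''_Y$ annihilates
$\mathcal Z\cap\iota V^{>\ell}$, and so it lies in $\mathcal Z+\iota V^{\ge b-\ell}$. Subtracting a
closed element, we may take $e''\in\cK^{b-\ell}$.
\end{proof}

\section{Step 2: Expansion of the local heat supertrace}\label{step2}

\subsection{Uniform expansions}
We localize by finite propagation speed, as in \cite{CGT}.

\begin{Lem}\label{local}
Suppose that two complete manifolds with flat unitary bundles agree on the ball of radius
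$\varrho$ about a point $o$. Then for $l>m/2$ and $t\le C\varrho^2$,
\[
|H_1(t,o,o)-H_2(t,o,o)|\le C_l\,(t/\varrho^2)^l\,\tr(1+\varrho^2\Delta_1)^{-l}(o,o).
\]
\end{Lem}

\begin{proof}
Cutting off the Fourier transform, write $e^{-t\lambda^2}=f_1(\varrho\lambda)+f_2(\varrho\lambda)$,
with $\hat f_1$ supported in $[-1,1]$ and $|f_2|\le C_l(t/\varrho^2)^l(1+\lambda^2)^{-l}$.
Convolving $(1+\lambda^2)^{-l}$ with a suitable nonnegative Schwartz function gives a
comparable function $f_3$ with $\hat f_3$ supported in $[-1,1]$. For $D=d+d^*$, the kernels of
$f_1(\varrho D)$ and $f_3(\varrho D)$ at $(o,o)$ are the same on both manifolds, and the latter
controls that of $f_2(\varrho D)$.
\end{proof}

Consider a fibration with fibre $F$ over a manifold $S$ of dimension $n$, with local
coordinates $y$ on $S$, and put $X=y/\epsilon$. We call a family of metrics
\emph{adiabatic} if it is locally given by inner products $G(\epsilon,y,z)$ on
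$\R^n_X\oplus T_zF$, smooth up to $\epsilon=0$, with $G(0,y,z)=g_S(y)\oplus g_F(y,z)$. Both $g$
and $g_R$ are of this type over an interval times $B$, when $r=\rho/\epsilon$. Let $Q$ be a
bundle map that is smooth in $(\epsilon,y,z)$. Write the fibre integral of
$\str(QH)\,d\!\vol$ as $\epsilon^{-n}\kappa^Q(t,\epsilon,y)\,d\!\vol_{g_S}$.

\begin{Prop}\label{uniform}
There are functions $\kappa^Q_j(t,y)$ for which the following hold for small $\epsilon$, locally
uniformly in $y$ and in any further smooth parameters.
\begin{enumerate}
\item For $t\le1$, the function $t^{m/2}\kappa^Q$ is, up to $O((t\epsilon^2)^\infty)$, smooth in
$(t,\epsilon)$ down to $t=0$ and $\epsilon=0$. Its Taylor coefficients in $\epsilon$ are
$t^{m/2}\kappa_j^Q$.
\item For $1\le t\le C\epsilon^{-2}$ we have $\tr H=O(t^{-n/2})$ on the diagonal, and
\[
\kappa^Q=\sum_{j\le n}\epsilon^j\kappa^Q_j+O(\epsilon^{n+1}\sqrt t).
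\]
For $t\geq 1$, $\kappa_j^Q$ and its derivatives in $y$ and the parameters are $O(t^{(j-n)/2})$.
\item Forms supported over a compact subset of a chart satisfy
\[
\|\partial_X\omega\|+\|(1-P)\omega\|\le C\bigl(\|(d+d^*)\omega\|+\epsilon\|\omega\|\bigr).
\]
\end{enumerate}
\end{Prop}

\begin{proof}
Work near $y=0$. Extend $G$ to all $y\in\R^n$, so that it is independent of $y$ for large $y$
and uniformly close to $G(0,0,\cdot)$. On this model $\R^n\times F$, part (1) is the usual
parametrix construction with $\epsilon$ as a smooth parameter.

For (2), conjugate $D=d+d^*$ by a bundle map so that it acts on a fixed Hilbert space. The
projections $P(y)$ have constant rank. After a further conjugation by fibrewise unitary
operators, equal to the identity modulo smoothing operators, $P$ is independent of $y$. Put
$\xi=X/\sqrt t$ and $\delta=\epsilon\sqrt t$. Then
\[
\cD:=\sqrt t\,D=\sqrt t\,D_F(\delta\xi)+\sum_ic_i(\delta\xi)\,\partial_{\xi_i}
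+\delta\,L(\delta t^{-1/2},\delta\xi;\,t^{-1/2}\partial_\xi,\partial_z),
\]
where $L$ has order one and $D_F=(1-P)D_F(1-P)$. Let $\mathcal O$ be the class of operators
\[
\sqrt t\,(1-P)A(\xi)(1-P)+\sum_iA_i(\xi)\partial_{\xi_i}+A_0(\xi),
\]
with $A,A_0\in\Psi^1(F)$ and $A_i\in\Psi^0(F)$ bounded with all $\xi$-derivatives, uniformly for
$t\ge1$ and $\delta\le\delta_0$. At $\delta=0$ we have $\cD_0^2=tD_F(0)^2+\Delta_\xi$. So every element
of $\mathcal O$ is uniformly bounded relative to $\cD_0$. If the chart and $\delta_0$ are small, then
$\cD-\cD_0$ has relative bound at most $1/2$. Therefore
\begin{equation}\label{basic}
\|A\omega\|\le C_A(\|\cD\omega\|+\|\omega\|),\qquad A\in\mathcal O .
\end{equation}
For $\delta=\delta_0$ this gives (3).

The class $\mathcal O$ contains $\cD$. It is stable under adjoints and under commutators with
$\xi_i$, $\partial_{\xi_i}$ and $(1+D_F(0)^2)^{1/2}$, since the last operator commutes with $P$ and
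has scalar principal symbol. Induction from \eqref{basic} shows that $A(\cD-\lambda)^{-1}$ is
bounded on all weighted Sobolev spaces $\langle\xi\rangle^lH^k$, $k\ge0$. The bounds are uniform in
$t$ and $\delta$, and polynomial in $\lambda$ on $|\operatorname{Im}\lambda|=1$. Moreover
$\partial_\delta^j\cD\in\langle\xi\rangle^j\mathcal O$. By the resolvent identity and duality,
\[
\partial_\delta^j(\cD-\lambda)^{-1}:\langle\xi\rangle^lH^k\to\langle\xi\rangle^{l+j}H^{k+1}
\]
has bounds of the same kind for all integers $k,l$. Write
$e^{-\cD^2}=(\cD+i)^{-k}f(\cD)(\cD-i)^{-k}$ with $k$ large, and express $f(\cD)$ by Cauchy's
formula on $|\operatorname{Im}\lambda|=1$. By Sobolev embedding, all $\delta$-derivatives of the
kernel of $e^{-\cD^2}$ at $\xi=\xi'=0$ are uniformly bounded. In the original variables,
$\partial_\epsilon^jH=O(t^{(j-n)/2})$ over $X=X'=0$. Derivatives in parameters, including the base
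point, are treated in the same way. Taylor's formula gives (2) on the model for
$\delta\le\delta_0$. For $\delta_0\le\delta\le C$ it follows because $\tr H$ decreases in $t$.

The same bounds give $\tr(1+\epsilon^{-2}\Delta)^{-l}=O(\epsilon^n)$ over $X=0$. So Lemma \ref{local},
with $\varrho$ a small multiple of $1/\epsilon$, transfers (1) and (2) to the original manifold.
\end{proof}

\subsection{Identification of the coefficients}
Let $\hN_F$ be the fibre degree minus $\frac12\dim F$. We write $G_{il}$ for the horizontal
components of $G$. The next lemma is a fibred form of Gilkey's counting argument \cite{Gi}.

\begin{Lem}\label{count}
Let $Q=\hN_F$, or let $Q=Q_u$ for a family with $\partial_uG=0$ at $\epsilon=0$. Then $\kappa_j^Q=0$
for $j<n$. The coefficient $\kappa_n^Q(t,y)$ is a polynomial in the curvature of $g_S$ at $y$ and
in the functions $\partial_\epsilon G_{il}(0,y,\cdot)$ and $\partial_u\partial_\epsilon G_{il}(0,y,\cdot)$.
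Its coefficients depend only on $t$, the Riemannian fibre and $E|_F$.
\end{Lem}

\begin{proof}
Use normal coordinates for $g_S$. Regard the Taylor coefficients
$\partial_\epsilon^k\partial_y^J$ at $(0,0)$, with $k+|J|\ge1$, of the components of $G$ and
$\partial_uG$ as variables of weight $k+|J|$. They are tensor fields on $F$. By Duhamel's formula,
$\kappa_j^Q$ is a finite sum of terms that are homogeneous in each variable, of total weight $j$.

A variable carries $|J|+e$ horizontal indices, where $e\le2$ comes from the component. This
number is at most twice the weight, since $\partial_yG_{il}(0,0)=0$. The mixed components of $G$
vanish at $\epsilon=0$, so equality holds only for $\partial_y^2G_{il}$, $\partial_\epsilon G_{il}$ and
$\partial_u\partial_\epsilon G_{il}$.

By reflection symmetry, each index occurs an even number of times in each term. Setting all
variables that contain a given index equal to zero produces a Riemannian product with $\R$,
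on which the supertrace vanishes. So all $n$ indices occur in each nonzero term, each at least
twice. Hence $j\ge n$, and for $j=n$ only the extremal variables occur.
\end{proof}

Now let $g_S=d\rho^2+w(\rho)^2g_B$, and consider $\epsilon^{-2}g_S+g_F+h$, where $g_F$ does not
depend on $\rho$, and $h$ may be multiplied by a function of $\rho$. Let $\Theta_j^Q(t,\rho)\,d\rho$ be
the integral of $\kappa_j^Q\,d\!\vol_{g_S}$ over $B$. For $h=0$ write $\hN=\hN_r+\hN_B+\hN_F$, where
each summand is a degree minus half the corresponding dimension. Let $\theta_F(t)$ be the
function $\Str(\hN_Fe^{-t\Delta_F})$ on $B$.

\begin{Prop}\label{coeff}
\begin{enumerate}
\item Let $h=0$. For $j<n$, both $\Theta_j^{\hN}$ and $\Theta_j^{\hN_B}$ are multiples of
$t^{(j-n)/2}$. Moreover $\Theta_n^{\hN_B}=0$ and $\Theta_n^{\hN}d\rho=\int_B\theta_F\Pf(g_S)$.
\item The term $h$ does not affect $\Theta^{\hN}_j$ for $j<n$. To $\Theta_n^{\hN}$ it adds the integral
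over $B$ of a polynomial in $h_1$ and the curvature of $g_B$, of size $O(t^{-1/2})$ as
$t\to\infty$. If $h_1$ is constant along the fibres, the added term is a linear combination of
negative powers of $t$.
\end{enumerate}
\end{Prop}

\begin{proof}
The claims are local in $\rho$, so we may work on the closed manifold $S^1\times Y$. Write $[Q]_j$
for the coefficient of $\epsilon^{j-n}$ in $\Str(Qe^{-t\Delta})$. The identities \eqref{var} and
\eqref{sym} pass to these coefficients.

(1) By Lemma \ref{count}, $\kappa_n^{\hN_F}$ has the same value as on a Riemannian product
$S\times F$. There $\kappa_n^{\hN_F}d\!\vol_{g_S}=\theta_F\Pf(g_S)$, by the local Gauss--Bonnet theorem
\cite{Pa}. By \eqref{Pf} this integrates to zero over $S^1$, so $[\hN_F]_j=0$ for all $j\le n$. The
variation $e^{-u}g_S$ amounts to replacing $\epsilon$ by $e^{u/2}\epsilon$, and has $Q_u=\hN-\hN_F$.
So \eqref{var} gives
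\[
\tfrac{j-n}2\,[\hN]_j=t\partial_t[\hN]_j,\qquad j\le n .
\]
Thus $[\hN]_j=c_jt^{(j-n)/2}$ for every warped metric, and $c_n=0$ since there is no constant term.
Rescaling $d\rho^2$ and $g_B$ by functions of $\rho$ preserves the class of warped metrics, and
gives $Q_u=\psi_1\hN_r+\psi_2\hN_B$ with arbitrary $\psi_i(\rho)$. By \eqref{var} again, $[Q_u]_j$ is a
multiple of $t^{(j-n)/2}$ for $j<n$, and $[Q_u]_n=0$. This proves (1).

(2) Apply \eqref{sym} to $e^{-v\psi(\rho)}(\epsilon^{-2}g_S+g_F+uh)$, for which $Q_v=\psi\hN$. We get
\[
\partial_u[\psi\hN]_j=\partial_v[Q_u]_j .
\]
By Lemma \ref{count} the right side vanishes for $j<n$, and $[Q_u]_n$ is the integral of a
polynomial in $h_1$ and the curvature of $e^{-v\psi}g_S$. Since $Q_u$ is divisible by $\epsilon$, the
integrand and its derivatives in $v$ and $\rho$ are $O(t^{-1/2})$, by Proposition
\ref{uniform}. Its $v$-derivative at $v=0$ is linear in $\psi,\psi',\psi''$. Integration by parts in
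$\rho$ and integration over $u\in[0,1]$ give the claimed form. If $h_1$ is constant along the fibres,
then $\kappa_n^{Q_u}$ can be computed on a Riemannian product with $F$. There
$\kappa^{Q_u}\sim\chi(F,E)\,\epsilon\sum_{i\geq 0}a_i(\epsilon)\,\epsilon^it^{(i-n)/2}$ with smooth $a_i$, and the
coefficient of $\epsilon^n$ contains only negative powers of $t$.
\end{proof}

\section{Step 3: Small eigenvalues and comparison of the torsions}\label{step3}

From now on $S=(0,\pi/2]\times B$, with the metric $d\rho^2+w^2g_B$. Let $d_S$ be the closure in
$L^2\Omega(S,\cH)$ of the differential on the following core: the smooth forms that vanish near
$\rho=0$ and, if $b$ is even, also $\varphi(\rho)Z^\ell$. This is an ideal boundary condition in the sense
of Cheeger \cite{Ch2}. Let $\Delta_S$ be the Laplacian of $d_S$, and put
\[
\vol_p=\int_0^{\pi/2}w^{b-2p}\,d\rho,\qquad z=\frac12\psum(n-2p)\chi_p .
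\]
The main technical result is the following. For trivial fibres, a description of the limit
spectrum under conic degeneration is due to Ann\'e and Takahashi \cite{AT}.

\begin{Th}\label{spectral}
\begin{enumerate}
\item The spectrum of $\Delta_S$ is discrete. For small $\lambda_0>0$, and in each degree, the
eigenvalues of $R^2\Delta_R$ above $\lambda_0$ converge with multiplicity to the positive eigenvalues
of $\Delta_S$. Those below $\lambda_0$ tend to zero, and for large $R$ their number is independent of
$R$, $w$ and $h$.
\item Let $|\cdot|_{\mathrm{sm}}$ be the norm on $\det H^*(M)$ induced by the $L^2$-metric of the complex
spanned by the eigenforms below $\lambda_0$. With
$\Lambda=\log(|\cdot|_{L^2}/\|\cdot\|^{IR})$ on $\det H_{(2)}$,
\[
\log\frac{|\cdot|_{\mathrm{sm}}}{\|\cdot\|^R}=\Lambda+z\log R+\res\log\log R
+\frac12\psum\chi_p\log\vol_p+o(1).
\]
\item For $0<\varrho\le R$, the Laplacian of $X_R$ has at most $C(R/\varrho)^m$ eigenvalues below
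$\varrho^{-2}$. For $1\le t\le R^2/16$, its heat kernel satisfies $\int_{r\le\sqrt t}\tr H\le C$. Both bounds
are uniform in $u$ for $w=w_u$.
\end{enumerate}
\end{Th}

We postpone the proof to \S\ref{proofspectral} and first deduce Theorem \ref{main}.

\subsection{Proof of the main theorem}
Let $\tau=\eta R^2$ with $\eta<1/16$. Below, $o(1)$ refers to $R\to\infty$ with $\eta$ fixed, and
$O(\sqrt\eta)$ is uniform for large $\tau$. The symbol $\wp(\eta)$ denotes a polynomial in
$\eta^{-1/2}$ without constant term, which may change from line to line.

\subsubsection*{The compact manifold}
By the Mellin transform,
\[
2\log T(M_R)=\fint_0^\tau\theta_R\frac{dt}t-\theta_R(\infty)(\log\tau+\gamma)
+\int_\tau^\infty(\theta_R-\theta_R(\infty))\frac{dt}t .
\]
For a small positive eigenvalue $\lambda$ we have
$\int_\tau^\infty e^{-\lambda t}dt/t=-\log\lambda-\log\tau-\gamma+o(1)$. The terms $\log\lambda$ make up the
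torsion of the complex of small eigenforms, which converts $|\cdot|_{L^2}$ on $\det H^*(M)$ into
$|\cdot|_{\mathrm{sm}}$. Let $\sigma$ be the supertrace of $\hN$ on that complex. Let $\theta_S$ be the
supertrace of $\hN e^{-t\Delta_S}$ on $(\ker\Delta_S)^\perp$, and put
\[
G_w(\eta)=\int_\eta^\infty\theta_S\frac{dt}t-\psum\chi_p\log\vol_p .
\]
Theorem \ref{spectral}, dominated convergence and \eqref{CM} give
\begin{equation}\label{A}
\begin{split}
\frac12\fint_0^\tau\theta_R\frac{dt}t={}&\Lambda+\frac{\log2}4\chi(Y,E)+z\log R+\res\log\log R\\
&+\frac\sigma2(\log\tau+\gamma)-\frac12G_w(\eta)+o(1).
\end{split}
\end{equation}

\subsubsection*{Comparison with $M$}
Let $w=w_0$. By Lemma \ref{local} and Theorem \ref{spectral}(3), the region $r\le R/4$ contributes
$O((t/R^2)^\infty)$ to $\theta_R-\theta_M$. On the rest of $M_R$ we apply Propositions \ref{uniform} and
\ref{coeff} with $\epsilon=1/R$. On $M$, at radius $r$, we apply them with $\epsilon=1/r$ to the cone
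$w=\rho$ at $\rho=1$. There the radial density is
\[
\sum_{j\le n}\Theta_j^{\hN}(t,1)\,r^{n-j-1}dr+O(\sqrt t\,r^{-2})\,dr .
\]
By \eqref{Pf}, the Euler density vanishes on the cone, and for $w_0$ it integrates in $\rho$ to
$\Pi_B$. Integrating in $r$, we obtain for $1\le t\le R^2$
\[
\theta_R-\theta_M=\sum_{k=1}^nc_k\Bigl(\frac R{\sqrt t}\Bigr)^k+\int_B\theta_F\,\Pi_B
+\fm_0(t)+\fm_1(t)\log R+O\Bigl(\frac{\sqrt t}R\Bigr).
\]
For $t\le1$ the same holds with an error whose integral $\fint_0^1dt/t$ is $O(1/R)$. The functions
$\fm_0$ and $\fm_1$ collect the terms from Proposition \ref{coeff}(2). They are $O(t^{-1/2})$, so we can set
\begin{equation}\label{defm}
\fm=\frac12\fint_0^\infty\fm_0(t)\frac{dt}t,\qquad\fm'=\frac12\fint_0^\infty\fm_1(t)\frac{dt}t .
\end{equation}
Such integrals vanish on negative powers of $t$, which proves Theorem \ref{main}(3). With
$\sigma_F=\int_B\theta_F(\infty)\Pi_B$, and since $\dim F$ is odd whenever $\Pi_B\neq0$, we get
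\begin{equation}\label{B}
\begin{split}
\frac12\fint_0^\tau(\theta_R-\theta_M)\frac{dt}t={}&\int_B\log T(F)\,\Pi_B+\frac{\sigma_F}2(\log\tau+\gamma)
+\fm+\fm'\log R\\&+\wp(\eta)+O(\sqrt\eta)+o(1).
\end{split}
\end{equation}

Subtract \eqref{B} from \eqref{A}, and insert $\log R=\frac12(\log\tau-\log\eta)$ and
$\log\log R=\log\log\sqrt\tau+o(1)$. The result has the form $U_1(\tau)+U_2(\eta)=O(\sqrt\eta)+o(1)$.
As $\eta$ is arbitrary, $U_1$ has a limit at infinity, and $U_2=-U_1(\infty)+O(\sqrt\eta)$. The second
statement says that, for some constant $c$,
\begin{equation}\label{G}
G_{w_0}(\eta)=c-(z-\fm')(\log\eta+\gamma)+\wp(\eta)+O(\sqrt\eta).
\end{equation}
The left side does not depend on $h$, and $\fm'=0$ for $h=0$. Hence $\fm'=0$ always. The first
statement is now \eqref{defT}, with $c_M=\frac12(z+\sigma-\sigma_F)$ and
\begin{equation}\label{almost}
\log\frac{\|\cdot\|^{RS}}{\|\cdot\|^{IR}}=\Lambda-\log T(M)
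=\int_B\log T(F)\,\Pi_B+\fm+\frac c2-\frac{\log2}4\chi(Y,E).
\end{equation}

\subsubsection*{Changing the warping function}
To compute $c$, take $h=0$ and $w=w_u$. Then $Q_u=\beta(r)\psi(\rho)\hN_B$ with $\psi=O(\rho^2)$, and by
\eqref{var}
\[
\partial_u\fint_0^\tau\theta_R\frac{dt}t=\frac12\Str_{X_R}(Q_ue^{-\tau\Delta}).
\]
The region $r\le\sqrt\tau$ contributes $O(\eta)$, by Theorem \ref{spectral}(3). At a radius
$r=R\rho\ge\sqrt\tau$, apply Propositions \ref{uniform} and \ref{coeff} with $\epsilon=1/r$ to the warping
function $s\mapsto w_u(\rho s)/\rho$ near $s=1$. It depends smoothly on $\rho\in[0,\pi/2]$. So this region
contributes
\[
\int_{\sqrt\eta}^{\pi/2}\psi(\rho)\Bigl(\sum_{k=1}^na_k(\rho)\Bigl(\frac\rho{\sqrt\eta}\Bigr)^k
+O\Bigl(\frac{\sqrt\eta}\rho\Bigr)\Bigr)\frac{d\rho}\rho=\wp(\eta)+O(\sqrt\eta),
\]
where the $a_k$ are bounded. By \eqref{A}, the expansion \eqref{G} holds for $w_1$ with the same
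constant $c$. Let $\zeta_S(s)=\Gamma(s)^{-1}\int_0^\infty t^{s-1}\theta_S\,dt$ for $w=\sin$. Integrating by parts,
we find that $\zeta_S$ is regular at zero, with
\begin{equation}\label{zetaS}
\zeta_S(0)=z,\qquad c=\zeta_S'(0)-\psum\chi_p\log\vol_p .
\end{equation}
For $k=b-2p$, Legendre's duplication formula gives $k!\vol_p=2^{k-1}\Gamma(\frac{k+1}2)^2$. Also
$\chi(Y,E)=2\sum'\chi_p$. Therefore \eqref{formula} follows from \eqref{almost}, \eqref{zetaS} and
the next proposition. \qed

\subsection{The torsion of the hemisphere over $B$}\label{hemi}

\begin{Prop}
The function $\Xi$ is regular at zero, and for $w=\sin$
\[
\zeta_S'(0)=-\Xi(0)+\psum\chi_p\log\frac{2\pi}{(b-2p)!}.
\]
\end{Prop}

We first record how $d_S$ behaves at the tip. We regard $\cH$-valued forms on $S$ as forms on
$(0,\pi/2]\times Y$, so that they have a Hodge star.

\begin{Lem}\label{tip}
We have $d_S^*=\pm*d_{S,\mathrm{rel}}\,*$, where $d_{S,\mathrm{rel}}$ is the closure of $d$ on those forms of
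the core that vanish near $\rho=\pi/2$. The kernel of $\Delta_S$ consists of the constant forms in
$\bigoplus_{p<b/2}V^p$, together with $Z^\ell$ if $b$ is even.
\end{Lem}

\begin{proof}
The projection $P_V$ reduces the complex. On its kernel, $\omega=dk_B\omega+k_Bd\omega$ with $k_B=O(\rho)$.
If $\omega,d\omega\in L^2$, then $k_B\omega$ and $k_Bd\omega$ can be cut off near $\rho=0$ with small error in
the graph norm. So on this part there is only one closed extension at the tip, and no
cohomology. On $V^p$ the differential is $\partial_\rho$, with weight $w^{b-2p}$. Its closed extension at
the tip is unique if $|b-2p|\ge1$. For $p=b/2$ the boundary value is required to lie in $Z^\ell$, and
that for the adjoint in $(Z^\ell)^\perp$. The latter space is $*_YZ^\ell$ by Lemma \ref{duality}.
\end{proof}

\begin{proof}[Proof of the proposition]
The function $-\zeta_S$ is the alternating sum of the zeta functions of $d_S^*d_S$. On $V^p$, put
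$k=|b-2p|$. The nonzero eigenvalues there are $j(j+k)$ with $j\ge1$, where $j$ is even for $p<b/2$
and odd for $p>b/2$. For $p=b/2$, $j$ is even on $Z^\ell$ and odd on its complement. By duality, $V$
contributes
\[
-\psum\chi_p\sum_{j\ge1}\bigl(j(j+k)\bigr)^{-s}.
\]
At $s=0$ this has the value $z$ and the derivative $\sum'\chi_p\log(2\pi/k!)$. Let $\zeta_\perp$ be the
rest of $\zeta_S$. By \eqref{zetaS}, $\zeta_\perp(0)=0$. We must show that $\zeta_\perp'(0)=-\Xi(0)$.

A coexact eigenform of bidegree $(p,q)$ and eigenvalue $\mu^2$ generates a subcomplex in three
consecutive degrees. Put $\alpha=\alpha_p$ and $\nu=\sqrt{\mu^2+\alpha^2}$. In the bottom degree the
Laplacian is
\[
-w^{-2\alpha-1}\partial_\rho\,w^{2\alpha+1}\partial_\rho+\mu^2w^{-2},
\]
with the Friedrichs condition at $0$ and the Neumann condition at $\pi/2$. Its eigenfunctions are
$\sin^{\nu-\alpha}\!\rho\;C_j^{\nu+1/2}(\cos\rho)$ with $j$ even, where $C_j$ are the Gegenbauer polynomials.
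The eigenvalues are
\[
\lambda_j(\alpha)=(\nu-\alpha+j)(\nu+\alpha+j+1)=(\nu+j+\tfrac12)^2-(\alpha+\tfrac12)^2 .
\]
In the top degree, the Hodge star gives the same operator with $-\alpha$ and the Dirichlet
condition, hence the eigenvalues $\lambda_j(-\alpha)$ with $j$ odd. The map $*_Y\nabla$ permutes the coexact
eigenforms, preserves $\mu$, and reverses both $\alpha$ and $(-1)^{p+q}$. Symmetrizing, we get
\[
\zeta_\perp(s)=-\frac12\sum_{p,q,\mu}(-1)^{p+q}\Phi(s),\qquad
\Phi(s)=\sum_{j\ge0}\bigl(\lambda_j(\alpha)^{-s}-\lambda_j(-\alpha)^{-s}\bigr).
\]
Here $\Phi(0)=0$, and by telescoping $\Phi'(0)=\log\frac{\nu+\alpha}{\nu-\alpha}=2\arsinh(\alpha/\mu)$. In terms of
the Hurwitz zeta function,
\[
\Phi(s)=\sum_{i\ge1}\binom{s+i-1}{i}\Bigl((\alpha+\tfrac12)^{2i}-(\alpha-\tfrac12)^{2i}\Bigr)
\zeta_H(2s+2i,\nu+\tfrac12).
\]
The expansion of $\nu^{s-1}\zeta_H(s,\nu+\frac12)$ for large $\nu$ contains only even powers of $\nu$. So as
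$\mu\to\infty$, locally uniformly in $\operatorname{Re}s>-\frac12$,
\[
s^{-1}\Phi(s)\sim\sum_{k\text{ odd}}c_k(s,\alpha)\,\mu^{-2s-k}.
\]
Here $c_k$ is holomorphic in $s$, and an odd polynomial in $\alpha$ of degree at most $k$. Also
$c_k(0,\alpha)=2s_k\alpha^k$, where $s_k\ne0$ are the Taylor coefficients of $\arsinh$. Both claims follow
if we show that
\[
\xi_l(s)=\sum_{p,q,\mu}(-1)^{p+q}\alpha_p^l\,\mu^{-s},
\]
whose poles are simple, is regular at $s=k$ whenever $l\le k$ are both odd.

Let $l\le k-2$. Choose a polynomial $f$ of degree $l+1$ with $f(p)-f(p+1)=\alpha_p^l$. The residue is
proportional to the coefficient of $t^{-k/2}$ in $\Str(f(p)e^{-t\Delta_B})$. This is the integral of a
local invariant of weight $b-k$ in the jets of $g_B$ and of the metric of $\cH$ in a flat frame. The
invariant vanishes on products with $\R^{l+2}$. As in Lemma \ref{count}, each nonzero term then
contains at least $b-l-1$ different indices, so it has weight at least $b-l-1>b-k$. Hence the
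residue vanishes.

It follows that $0=\zeta_\perp(0)=-\frac12\sum_ks_k\operatorname{Res}_{s=k}\xi_k$. This identity also holds
with $g_B$ replaced by $a^2g_B$, for any $a>0$, which multiplies the $k$-th term by $a^k$. So every
term vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{spectral}}\label{proofspectral}

\subsubsection*{The limit space}
Forms of low energy can concentrate where $r$ is bounded, in the neck $1\ll r\ll R$, or where $r$ is
comparable to $R$. For odd $b$ put
\[
\mathcal N'=V^\ell\oplus(d\log r\wedge V^{\ell-1}),\qquad
\mathcal N=Z^\ell\oplus(d\log r\wedge(Z^{\ell-1})^\perp),
\]
and for even $b$ put $\mathcal N'=\mathcal N=0$. Define
\[
\cL'=L^2\Omega(M)\oplus\mathcal N'\oplus L^2\Omega(S,\cH),\qquad
\cL=H_{(2)}\oplus\mathcal N\oplus L^2\Omega(S,\cH),
\]
where $H_{(2)}$ is realized by harmonic forms. On $\cL$ let $d_\infty=0\oplus0\oplus d_S$, with Laplacian
$\Delta_\infty$. For $\omega_M$ of compact support and $\omega_S$ vanishing near $\rho=0$, put
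\[
J_R(\omega_M,c,\omega_S)=\omega_M+(\log R)^{-1/2}\beta c+R^{N_S-n/2}\omega_S\in L^2\Omega(M_R),
\]
where $N_S$ is the form degree on $S$. These maps preserve norms in the limit $R\to\infty$. We write
$\omega_R\to\omega\in\cL'$ if $\limsup_R\|\omega_R-J_R\omega'\|$ tends to zero as $\omega'\to\omega$ within the
domain of $J_R$. The Hodge stars of $g_R$ converge to a unitary operator on $\cL'$, which preserves
$\cL$ by Lemma \ref{duality}.

For odd $b$ and a basis element $e\in\cK$ of level $\ell-1$, put
$e_R=(\log R)^{-1/2}(\beta\log r-\log R)\,e$. We have $\int_0^{\pi R/2}\log^2(r/R)\,r\,dr=O(R^2)$, and $de$ lies
in $\cK^{\ell+1}$. Therefore
\begin{equation}\label{eR}
\|e_R\|=o(R),\qquad de_R+\sqrt{\log R}\;de\longrightarrow d\log r\wedge\bar e .
\end{equation}

\subsubsection*{Compactness}
Let $\omega_R$ be smooth forms satisfying absolute boundary conditions, with $\|\omega_R\|\le1$ and
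$\|d\omega_R\|+\|d^*\omega_R\|\le C/R$. We claim that a subsequence converges to an element of $\cL$.

On each set $\{r\le A\}$, a subsequence converges in $L^2$ by elliptic regularity, and the limit
lies in $H_{(2)}$. On each set $\{\rho\ge1/A\}$, a subsequence converges to an $\cH$-valued form, by
Proposition \ref{uniform}(3) on the double and Rellich's theorem. It remains to treat the neck.
We call a quantity \emph{negligible} if its upper limit as $R\to\infty$ tends to zero as
$A\to\infty$, and drop the index $R$.

Let $\psi(r)$ be a cutoff supported in $[\sqrt A,R/\sqrt A]$, equal to one on $[A,R/A]$, with
$|\psi'|\le C/(r\log A)$. By \eqref{homotopy} and \eqref{sizes},
\[
\langle\psi(1-\iota\varpi)\omega,\omega\rangle=\langle\psi K\omega,d^*\omega\rangle
+\langle\psi Kd\omega,\omega\rangle-\langle d\psi\wedge K\omega,\omega\rangle=O(1/\log A).
\]
The operator $\iota\varpi$ is an orthogonal projection up to $O(1/r)$. So $\omega-\varpi\omega$ is negligible on
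$[A,R/A]$. Write $\varpi\omega=a_0+dr\wedge a_1$. Since $\varpi$ is a chain map, $\partial_ra_0=f_1+f_2$, where
$f_1$ is the normal part of $\varpi d\omega$ and $f_2=\partial a_1$. Thus
\[
\|f_1\|\le C/R,\qquad\|r^2f_2\|\le C,
\]
and $\|r\partial_ra_0\|\le C/A$ on $[A,R/A]$. The $V^p$-component $a$ of $a_0$ is measured with the weight
$r^{n-2p}dr/r$. If $n\ne2p$, Hardy's inequality gives
\[
\int_{A_1}^{A_2}|a|^2r^{n-2p}\frac{dr}r\le C\int_{A_1}^{A_2}|r\partial_ra|^2r^{n-2p}\frac{dr}r
+C\sum_{i=1,2}A_i^{n-2p}|a(A_i)|^2 .
\]
By averaging, we can choose $A_1\in[A,A^2]$ and $A_2\in[R/A^2,R/A]$ so that the boundary terms are
$O(1/\log A)$. Then $a$ is negligible on $[A^2,R/A^2]$. If $n=2p$, so that $b$ is odd and $p=\ell$, the
Cauchy--Schwarz inequality shows that $a(r)$ is a constant plus $O(r/R)+O(1/r)$. The error is
negligible on the neck, and the constant is $O((\log R)^{-1/2})$ since $\|\omega\|\le1$. The same argument,
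applied to $*\omega$, treats the normal part. Hence a subsequence converges in $\cL'$.

Let $b$ be odd and $e$ closed of level $\ell-1$. By \eqref{eR}, $d(\varphi e_R)\to d\log r\wedge\bar e$ and
\[
\langle\omega_R,d(\varphi e_R)\rangle=\langle d^*\omega_R,\varphi e_R\rangle\to0 .
\]
So the normal part of the limit in $\mathcal N'$ is orthogonal to $Z^{\ell-1}$. The same holds for $*\omega_R$.
By Lemma \ref{duality}, the limit lies in $\cL$.

\subsubsection*{Approximation}
We claim that for each $\omega$ in a core of $d_\infty$ there are $\omega_R\to\omega$ with
$R\,d\omega_R\to d_\infty\omega$. There are three cases.

If $\omega$ is a smooth form on $S$ vanishing near the tip, take $\omega_R=\iota_1J_R\omega$, with $\iota_1$ from the
proof of Lemma \ref{contraction}. The term $a$ in that proof is $O(R^{-2})$ on the support. If $b$ is
even and $\omega=\varphi\bar e$, with $e$ closed of level $\ell$, take $\omega_R=R^{-1/2}\varphi e$. Finally, every element of
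$H_{(2)}\oplus\mathcal N$ is a limit of closed forms $\omega'_R$. Indeed, we can use the harmonic forms
themselves, the forms $(\log R)^{-1/2}e$ with $e$ closed of level $\ell$, and the forms in \eqref{eR}. Take
$\omega_R=\varphi\omega_R'$. Then $R\,d\omega_R=\varphi'dr\wedge\omega'_R\to0$.

These $\omega_R$ vanish near $\partial M_R$ whenever $\omega$ vanishes near $\rho=\pi/2$. By Lemma \ref{tip}, their
Hodge stars prove the same claim for $d^*$.

\subsubsection*{Proof of (1)}
Let $A_R=R\,d$. The approximation property says that the self-adjoint operators
$\bigl(\begin{smallmatrix}0&A_R^*\\A_R&0\end{smallmatrix}\bigr)$ converge on a core of the corresponding
operator for $d_\infty$. So their resolvents converge along any sequence with limit in $\cL\oplus\cL$. It follows
that
\[
(1+R^2\Delta_R)^{-1}=(1+A_R^*A_R)^{-1}(1+A_RA_R^*)^{-1}
\]
converges to $(1+\Delta_\infty)^{-1}$ along any sequence with limit in $\cL$. The same is then true of the
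spectral projections onto $[0,\lambda]$, if $\lambda$ is not an eigenvalue of $\Delta_\infty$. By compactness, any
sequence of unit vectors in the ranges of these projections has a convergent subsequence, with
limit in the range of the limit projection. So the limit projection has finite rank, and the ranks
are eventually equal. (This is compact convergence in the sense of \cite{KS}.) This proves (1).
It also shows that the projection $P_R$ onto the small eigenforms converges, on all of $\cL'$, to the
orthogonal projection onto $\ker\Delta_\infty$.

\subsubsection*{Proof of (2)}
Remove from the basis of $\cK$ all pairs $e,de$ in which $e$ is not closed and has level at least $\ell$.
The rest spans a subcomplex $\cK'$ with cohomology $H^*(M)$. The projection $P_R$ is a chain map
that induces the identity on cohomology. The basis elements of $\cK'$ behave as follows.
\begin{itemize}
\item If $e$ has level $p\le b/2$, then $R^{p-n/2}P_Re$ tends to the constant form $\bar e$ on $S$, whose
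squared norm is $\vol_p|\bar e|^2$.
\item If $b$ is odd and $e$ has level $\ell$, then $(\log R)^{-1/2}P_Re\to\bar e\in Z^\ell\subset\mathcal N$.
\item If $b$ is odd and $e=de'$ with $e'$ of level $\ell-1$, then $(\log R)^{1/2}P_Re$ tends to the
projection of $d\log r\wedge\bar e'$ onto $\mathcal N$. This follows from \eqref{eR}, since
$\|dP_R\|\le\sqrt{\lambda_0}/R$.
\item The remaining elements are closed and square integrable, and $P_Re$ tends to the harmonic
representative of $e$. By Proposition \ref{hodge}, these limits form a basis $\mathbf h$ of $H_{(2)}$.
\end{itemize}
By Lemma \ref{tip}, all these limits together form a basis of $\ker\Delta_\infty$. So for large $R$, $P_R$ maps
$\cK'$ isomorphically onto the complex of small eigenforms.

The basis of $\cK'$ defines an element $\mathbf s\in\det H^*(M)$. Let $\mathbf e^p$, $\mathbf z^p$ and $\mathbf q^p$ be
the elements of $\det V^p$, $\det Z^p$ and $\det(V^p/Z^p)$ given by the leading terms. Let $\Upsilon$ be
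$|\mathbf z^\ell|\prod_{p<\ell}|\mathbf e^p|$, divided by $|\mathbf q^{\ell-1}|$ if $b$ is odd. The maps in \eqref{exact}
respect the bases, and $|\mathbf e^p|=|\mathbf z^p||\mathbf q^p|$. Hence
\[
\|\mathbf s\|^R=\Upsilon\,\|\mathbf h\|^{IR}.
\]
On the other hand, the Gram determinants of the limits above give
\[
|\mathbf s|_{\mathrm{sm}}=(1+o(1))\,\Upsilon\,|\mathbf h|_{L^2}\,(\log R)^{\res}
\exp\Bigl(\frac12\psum\chi_p\log(R^{n-2p}\vol_p)\Bigr).
\]
Here we used Lemma \ref{duality}, which gives $\chi(Z^\ell)=\frac12\chi_\ell$ for even $b$ and
$\chi(V^{\ell-1}/Z^{\ell-1})=\chi(Z^\ell)$ for odd $b$. The quotient of the two formulae is (2).

\subsubsection*{Proof of (3)}
Hodge eigenvalues change by bounded factors under a uniform quasi-isometry \cite{Do}. For
bounded $\varrho$ the count follows from bounded geometry, since $\vol X_R=O(R^n)$. For $\varrho$ comparable
to $R$ it follows from (1). In the remaining range, choose $\psi_1^2+\psi_2^2=1$ with $\psi_1$ supported
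in $\{r\le\varrho\}$, $\psi_2$ supported in $\{r\ge\varrho/2\}$, and $|d\psi_i|\le C/\varrho$. Then
\[
\sum_i\|D(\psi_i\omega)\|^2\le\|D\omega\|^2+C\varrho^{-2}\|\omega\|^2 .
\]
By min-max, the count is at most $N_1+N_2$, where $N_i$ is the number of Dirichlet eigenvalues below
$C\varrho^{-2}$ in the two regions. The first region embeds isometrically in $X_\varrho$, for a metric uniformly
quasi-isometric to $g_\varrho$. So $N_1\le C$ by (1). By Jensen's inequality and Proposition
\ref{uniform}(2),
\[
N_2\le C\int_{r\ge\varrho/2}\tr H(\varrho^2,\cdot,\cdot)\le C(R/\varrho)^n .
\]
This proves the count. For the last assertion, embed $\{r\le2\sqrt t\}$ in the same way in $X_{4\sqrt t}$.
There the trace of $(1+t\Delta)^{-l}$ is bounded for $l>m/2$, by the count just proved. Lemma \ref{local}
transfers the bound to $X_R$. This completes the proof of Theorem \ref{spectral}, and with it that of
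Theorem \ref{main}. \qed

\end{document}
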